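# A short proof of the Burchnall–Chaundy theorem for the q-deformed Heisenberg algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Jeu, Svensson and Silvestrov proved that every coefficient $\delta_i$ of the eliminant $\sum_i \delta_i(\lambda,\mu)X^i$ of two commuting elements $P,Q$ of the $q$-deformed Heisenberg algebra satisfies $\delta_i(P,Q)=0$. Their proof rests on a spectral analysis of a module of Laurent series. We prove the full theorem using only the adjugate of a matrix and a comparison of leading coefficients. As a complement, we show that all the nonzero $\delta_i$ define the same curve.

## 1. The theorem

Let $K$ be a field and let $0\ne q\in K$. Put $\{k\}_q=(q^k-1)/(q-1)$ if $q\neq1$, and $\{k\}_1=k$. We assume throughout that $\{k\}_q\ne0$ for every nonzero integer $k$. Equivalently,

$$\text{either } q \text{ is not a root of unity, or } q=1 \text{ and } \operatorname{char}K=0. \tag{H}$$

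Let $H$ be the $K$-algebra generated by $X$ and $D$ subject to $DX-qXD=1$. The monomials $X^iD^j$ form a basis of $H$. Thus a nonzero element can be written uniquely as $\sum_{j=0}^r c_j(X)D^j$ with $c_j\in K[X]$ and $c_r\ne0$. We call $r$ its *order* and $c_r$ its *leading coefficient*.

Fix commuting elements

$$P=\sum_{j=0}^m p_j(X)D^j,\qquad Q=\sum_{j=0}^n q_j(X)D^j$$

of orders $m,n\ge1$. Let $S$ be the square matrix over $K[X,\lambda,\mu]$ whose rows list the coefficients of $1,D,\dots,D^{m+n-1}$ in the expressions

$$D^kP-\lambda D^k\quad(k=0,\dots,n-1),\qquad D^lQ-\mu D^l\quad(l=0,\dots,m-1),$$

in this order. We call these the *$P$-rows* and the *$Q$-rows*, and we number rows and columns from $0$. The *eliminant* of $P$ and $Q$ is

$$\Delta=\det S=\sum_i\delta_i(\lambda,\mu)X^i,\qquad \delta_i\in K[\lambda,\mu].$$

Put $d_P=\max_j\deg p_j$ and $d_Q=\max_j\deg q_j$, and let

$$s=n\,d_P+m\,d_Q,\qquad t=\binom n2d_P+\binom m2d_Q.$$

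Let $R$ be the unital subring of $K$ generated by the coefficients of the $p_j$ and the $q_j$.

**Theorem 1** (de Jeu–Svensson–Silvestrov [JSS, Theorem 2.4]).

**(a)** *The eliminant has degree $n$ in $\lambda$ and degree $m$ in $\mu$. The coefficients of $\lambda^n$ and $\mu^m$ are, respectively,*

$$(-1)^n\prod_{l=0}^{m-1}q_n(q^lX)\qquad\text{and}\qquad(-1)^{m+mn}\prod_{k=0}^{n-1}p_m(q^kX).$$

*In particular, $\Delta\neq0$ and some $\delta_i$ is nonzero. Each $\delta_i$ has total degree at most $\max(m,n)$.*

**(b)** *The degree of $\Delta$ in $X$ is at most $s$. Every coefficient of every $\delta_i$ lies in $R+Rq+\dots+Rq^t$.*

**(c)** *$\delta_i(P,Q)=0$ for every $i$.*

This statement differs from the one in [JSS] in two small ways. First, the ring $R$ there is generated by the coefficients of all the polynomials in $X$ occurring in $S$. That ring contains ours, so (b) implies the corresponding assertion there. Second, the sign of the coefficient of $\mu^m$ is printed in the arXiv version as $(-1)^m$, which needs correcting when $mn$ is odd. For example, $P=Q=D$ gives $\Delta=\mu-\lambda$.

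## 2. Previous work and what is new

Parts (a) and (b) are read off from the matrix. The substance of the theorem is (c).

For differential operators, the result goes back to Burchnall and Chaundy [BC]; see also Wilson [W] and the account in [PRZ]. For general $q$ satisfying (H), the only proof of (c) that I know is the original one [JSS, Sections 3–7]. It passes to an algebraically closed field and lets $H$ act on two-sided Laurent series. It then establishes:

- that nonconstant elements have finite-dimensional eigenspaces and infinitely many eigenvalues;
- a description of the kernels of polynomials in $X$ by Jordan chains;
- formulas for the action of $H$ on those chains, relative to a partial order;
- a uniform finiteness theorem for simultaneous eigenvectors.

Two partial results are known by algebraic methods.

1. *Some* nonzero polynomial over $K$ annihilates $(P,Q)$. This is due to Amitsur [A] for $q=1$ and to Hellström and Silvestrov [HS] in general, with another proof by Mazorchuk [M]. These results do not identify the $\delta_i$ as annihilating polynomials.

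2. In any Ore extension of an integral domain by an injective endomorphism, the determinant construction gives an annihilating polynomial *with coefficients in the base ring*, which here is $K[X]$. This is due to Richter and Silvestrov [RS2]; see also Larsson [L] for resultants in Ore extensions. Richter [R, Section 3] points out that for $H$ this conclusion is weaker than the one in [JSS]. (I know [RS2] and [L] through summaries rather than their full texts.)

**What is new** is the observation that a relation of the second kind splits into its coefficients. If $C_0,C_1,\dots$ commute with $P$ and $\sum X^iC_i=0$, then a degree count forces every $C_i$ to vanish. This replaces all of Sections 3–7 of [JSS]. No eigenvectors, series, field extensions or structure theorems for centralizers are needed.

The two lemmas used are of familiar types, and both are proved in full below. Lemma 2 is the determinant trick from the Cayley–Hamilton theorem, and its conclusion is the relation of the kind obtained in [RS2]. Lemma 3 is a leading-coefficient comparison of the kind used to study centralizers in [A], [D] and [R].

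## 3. Proof of Theorem 1

Induction on $i$, starting from the defining relation, gives

$$DX^i=q^iX^iD+(1+q+\dots+q^{i-1})X^{i-1}\qquad(i\ge1). \tag{1}$$

Induction on $k$ then gives, for $g\in K[X]$,

$$D^kg(X)=g(q^kX)D^k+(\text{terms of order}<k). \tag{2}$$

When $q=1$, it gives the beginning of the Leibniz rule,

$$D^kg=gD^k+kg'D^{k-1}+(\text{terms of order}<k-1). \tag{3}$$

### Part (c)

**Lemma 2.** *In $H$ we have $\sum_iX^i\,\delta_i(P,Q)=0$.*

*Proof.* Left multiplication by $X$, right multiplication by $P$ and right multiplication by $Q$ are pairwise commuting linear operators on $H$. Hence $H$ is a module over the commutative ring $K[X,\lambda,\mu]$, with

$$(X^i\lambda^j\mu^k)*h=X^i\,h\,P^jQ^k.$$

Let $v=(1,D,\dots,D^{m+n-1})^{T}\in H^{m+n}$. By the definition of $S$, the entries of $S*v$ are $D^kP-\lambda*D^k=0$ and $D^lQ-\mu*D^l=0$. Multiplying $S*v=0$ by the adjugate of $S$ gives $\Delta*v=0$. The first entry of this equation is $\Delta*1=0$, which is the claim. ∎

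**Lemma 3.** *Let $C\ne0$ commute with $P$, and let $C$ have order $r\geq 0$ and leading coefficient $w$. Then $m\deg w=r\deg p_m$.*

*Proof.* Write $p=p_m$. Let $\alpha X^a$ and $\beta X^b$ be the highest terms of $p$ and $w$.

If $q\ne1$, then by (2) the coefficient of $D^{m+r}$ in $PC-CP$ is

$$p(X)\,w(q^mX)-w(X)\,p(q^rX).$$

This polynomial is zero, and its coefficient of $X^{a+b}$ is $\alpha\beta(q^{mb}-q^{ra})$. Since $q$ is nonzero and not a root of unity, $mb=ra$.

If $q=1$, then by (3) the coefficient of $D^{m+r-1}$ in $PC-CP$ is

$$m\,pw'-r\,wp',$$

because the terms involving the second-highest coefficients of $P$ and $C$ cancel. This polynomial is zero, and after multiplication by $X$ its coefficient of $X^{a+b}$ is $\alpha\beta(mb-ra)$. Since $\operatorname{char}K=0$, again $mb=ra$. ∎

*Proof of (c).* The elements $C_i=\delta_i(P,Q)$ commute with $P$. Suppose that they are not all zero. Let $r$ be the largest order among the nonzero ones, and let $w_i\in K[X]$ be the coefficient of $D^r$ in $C_i$. The $w_i$ are not all zero, and Lemma 2 gives

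$$\sum_iX^iw_i=0.$$

By Lemma 3, all nonzero $w_i$ have the same degree, namely $(r\deg p_m)/m$. The nonzero summands $X^iw_i$ therefore have pairwise different degrees, so their sum is not zero. This is a contradiction. ∎

### Part (a)

The variable $\lambda$ occurs in $S$ only as a summand $-\lambda$ in each of the first $n$ diagonal entries. So $\deg_\lambda\Delta\le n$, and the coefficient of $\lambda^n$ is $(-1)^n$ times the determinant of the lower right $m\times m$ block of $S$.

By (2), $D^lQ$ has order $n+l$ and leading coefficient $q_n(q^lX)\ne0$. The block is therefore lower triangular, with these leading coefficients on its diagonal. This proves the assertions about $\lambda$.

Moving the $m$ $Q$-rows above the $n$ $P$-rows multiplies the determinant by $(-1)^{mn}$ and exchanges the roles of $(P,\lambda)$ and $(Q,\mu)$. This gives the assertions about $\mu$.

Finally, the entries of $S$ have total degree at most one in $\lambda,\mu$, and these variables occur only in the first $\max(m,n)$ columns. This gives the bound on the total degree. ∎

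### Part (b)

Put $R_e=R+Rq+\dots+Rq^e$, so that $R_eR_{e'}\subseteq R_{e+e'}$. By (1) and induction on $k$, the element $D^kP$ is a combination of monomials $X^iD^j$ with $i\le d_P$ and with coefficients in $R_{kd_P}$. Likewise, $D^lQ$ is a combination of monomials with $i\le d_Q$ and with coefficients in $R_{ld_Q}$.

Each term of $\det S$ is, up to sign, a product of one entry from each row. Its degree in $X$ is therefore at most $nd_P+md_Q=s$. Its coefficients lie in $R_e$ for

$$e=\sum_{k=0}^{n-1}kd_P+\sum_{l=0}^{m-1}ld_Q=t.$$

This completes the proof of Theorem 1. ∎

## 4. Complement: there is only one curve

This section is not needed for Theorem 1. That theorem leaves open whether different $\delta_i$ can define different curves, and the module in Lemma 2 shows that they cannot.

For differential operators, the corresponding factorization is due to Wilson [W]; see [PRZ, Section 2]. For the algebra $H$, Richter and Silvestrov [RS1] showed that only one curve arises when $P,Q\in K[XD]$. I have not found the general statement in the literature.

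**Proposition 4.** *There are an irreducible $f\in K[\lambda,\mu]$ with $f(P,Q)=0$, a nonzero $c\in K[X]$, and an integer $\nu\ge1$ such that*

$$\Delta=c(X)\,f(\lambda,\mu)^\nu.$$

*Proof.* By (2), orders add under multiplication, so $H$ has no zero divisors. By Theorem 1, some irreducible factor $f$ of a nonzero $\delta_i$ therefore satisfies $f(P,Q)=0$.

Put $F=K(X)$ and $A=F[\lambda,\mu]$. The action $*$ makes

$$V=F\otimes_{K[X]}H=\bigoplus_{j\ge0}FD^j$$

an $A$-module, and $f$ annihilates $V$. Let $E$ be the quotient of $A^{m+n}$ by the $A$-span of the rows of $S$, with standard generators $e_0,\dots,e_{m+n-1}$. Since $S*v=0$, there is an $A$-linear map $\pi:E\to V$ with $\pi(e_j)=D^j$.

We claim that $\pi$ is injective. Let $W=\sum_{j<m}F[\lambda]e_j\subseteq E$. The $k$-th $P$-row does not involve $\mu$. Its last nonzero entry is $p_m(q^kX)$, which is a unit of $F$ and stands in column $m+k$. So the $P$-rows show successively that $e_m,\dots,e_{m+n-1}\in W$. The $Q$-rows then show that $\mu e_j\in W$ for $j<m$. Thus $W$ is an $A$-submodule containing all the generators, and $W=E$.

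It follows that $E$ is spanned over $F$ by the elements $\lambda^ke_j$ with $k\ge0$ and $0\le j<m$. Their images $D^jP^k$ have pairwise different orders $j+km$, so they are linearly independent over $F$. This proves the claim.

Consequently $f$ annihilates $E$. This means that $fI=TS$ for some square matrix $T$ over $A$. Taking determinants and clearing denominators, we find that $\Delta$ divides $g(X)f^{m+n}$ in $K[X,\lambda,\mu]$ for some nonzero $g\in K[X]$. Unique factorization gives $\Delta=c(X)f^\nu$, and $\nu\ge1$ by Theorem 1(a). ∎

**Example.** The elements $P=XD$ and $Q=X^2D^2$ satisfy $P^2=qQ+P$, so they commute. Their eliminant is

$$\Delta=\det\begin{pmatrix}-\lambda&X&0\\0&1-\lambda&qX\\-\mu&0&X^2\end{pmatrix}=X^2(\lambda^2-\lambda-q\mu).$$
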